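\documentclass[12pt, leqno]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newenvironment{Pf}{\par\noindent {\it Proof.}\quad}{\quad $\square$\par\medskip}
\newenvironment{Rmk}{\par\noindent {\it Remark.}}{\par\medskip}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Step}[1]{\vskip 2mm \noindent {\bf Step #1:}}

\begin{document}

\title{\bf The Word Problem for Modules over the Witt Algebra
and Kac-Moody Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct finitely presented modules with unsolvable word problem over
the positive Witt algebra, the Witt algebra and the Virasoro algebra. For
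every Kac-Moody algebra or superalgebra with an even affine subdiagram, we
construct a finitely generated left ideal of the universal enveloping
algebra with unsolvable membership problem. It follows that all finitely
presented modules over a complex simple graded Lie algebra of finite growth
have solvable word problem if and only if the algebra is finite dimensional.
\end{abstract}

\section{Introduction}

Let $L$ be a Lie algebra or superalgebra over a field $k$ of characteristic
$0$, and let $M$ be an $L$-module given by finitely many generators and
relations. The {\it word problem} for $M$ asks for an algorithm which decides
whether a given expression in the generators is zero. Equivalently, one
wants to test membership in a finitely generated submodule of a free module
over the universal enveloping algebra $U(L)$.

The usual method goes back to Shirshov \cite{Sh}: one completes the relations
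to a Gr\"obner-Shirshov basis and reduces each element to a normal form.
Bokut, Kang, Lee and Malcolmson developed this method for Lie superalgebras
and their enveloping algebras, and applied it to Kac-Moody superalgebras
\cite{BKLM}. Kang and Lee extended it to modules \cite{KL} (see also
\cite{CCZ}). For a finite dimensional Lie algebra, a version of Buchberger's
algorithm terminates, and so every finitely presented module has solvable
word problem \cite{AL, KW, BGV}.

Nothing of this kind holds for arbitrary $L$, since Bokut constructed a
finitely presented Lie algebra whose own word problem is unsolvable
\cite{Bo}. But the Witt, Virasoro and affine algebras have explicit bases
and linear growth, and there is no difficulty in computing in their
enveloping algebras. Sierra and Walton proved that the enveloping algebra of
the Witt algebra is not noetherian \cite{SW1, SW2}, and Sierra and Timmins
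studied the coherence of such enveloping algebras \cite{ST}. These questions
do not settle the word problem. For example, free associative algebras are
not noetherian, but their finitely presented modules have solvable word
problem. The closest negative result that we know is due to Umirbaev
\cite{Um}, who encoded two-counter machines in differential ideals with two
commuting derivations. His construction does not carry over to the Witt
algebra, in which any two commuting elements are proportional.

In this paper, we prove that {\it the positive Witt algebra has a finitely
presented module with unsolvable word problem}, and that the same is true of
the current algebra $sl_2\otimes tk[t]$.

Section 2 contains the finiteness theorem on which the construction rests.
We consider a module over a positively graded Lie algebra which depends on a
parameter $z$, and whose homology vanishes in degrees $0$ and $1$. After the
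action is rescaled by a high power of $z$, an infinite family of relations
$\rho, z\rho, z^2\rho, \dots$ can be enforced by finitely many generators and
relations (Theorem \ref{thm-lift}). The idea is modeled on Baumslag's finitely
presented metabelian group \cite{Ba} and on the finiteness criteria of
Bieri and Strebel \cite{BS} and Ranicki \cite{Ra}.

In Section 3, we start with a suitable module $E$ which has an invariant
vector $\ep$, and store an integer $n$ as the vector $z^n\ep$. Rescaling the
action on $E$ by $z^p$ gives access to the arithmetic progressions of
difference $p$. Tensor products allow us to identify the invariant vectors for
different values of $p$. In this way, we can simulate the Collatz-type
iterations which Conway proved to be undecidable \cite{Co}
(Theorem \ref{thm-sim}).

In Section 4, we find such a module $E$ for the positive Witt algebra and for
the current algebra. In both cases it is dual to a space of connections at a
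point.

Finally, in Section 5, we pass to all Lie superalgebras which contain one of
these two algebras, and show that the isomorphism problem for their finitely
presented modules is also unsolvable (Theorem \ref{thm-main}). This covers the
Virasoro algebra and the Kac-Moody superalgebras with an even affine
subdiagram. It also gives a complete answer for simple graded Lie algebras of
finite growth (Corollary \ref{cor-simple}).

\section{Twisted modules and finite presentations}

Let $\g=\bigoplus_{n\ge 1}\g_n$ be a finitely generated, positively graded Lie
algebra over $k$. We write $U=U(\g)=\bigoplus_{n\ge 0}U_n$ and
$U_+=\bigoplus_{n\ge 1}U_n$. Let $K=k(z)$. A subscript $K$ denotes extension of
scalars to $K$, and we set $R=U[z]\subset U_K$. Thus an $R$-module is a
$U$-module together with an endomorphism $z$. We call it {\it $U$-finite} if it
is finitely {\it presented} as a $U$-module.

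For $a\in K^{\times}$, let $\theta_a$ be the automorphism of $U_K$ which
multiplies $(U_n)_K$ by $a^n$. The {\it twist} $X^a$ of a $U_K$-module $X$ is the
space $X$ on which $u$ acts as $\theta_a(u)$. We have $(X^a)^b=X^{ab}$ and
$(X\otimes_K X')^a=X^a\otimes_K (X')^a$.

A module $X$ over a Lie algebra $\h$ is called {\it $1$-acyclic} if
$H_0(\h,X)=H_1(\h,X)=0$. We will use the following standard facts (for Lie
algebra homology, see \cite{Fu}).
\begin{list}{ }{\setlength{\itemsep}{0cm} \setlength{\leftmargin}{1cm}}
\item (i) Finitely presented modules are closed under extensions, under
induction, and under quotients by finitely generated submodules. A finite
dimensional module over a finitely generated Lie algebra is finitely presented.
\item (ii) An extension of $1$-acyclic modules is $1$-acyclic. The module $X$
is $1$-acyclic if and only if $H^0(\h,X^*)=H^1(\h,X^*)=0$.
\item (iii) A module which is $1$-acyclic over an ideal of $\h$ is $1$-acyclic
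over $\h$, by the Hochschild-Serre spectral sequence.
\item (iv) For induction from a subalgebra $\h'$ to $\h$, we have
$H_j(\h,\mathrm{Ind}\,X')=H_j(\h',X')$ and
$X\otimes \mathrm{Ind}\,X'\cong\mathrm{Ind}\,(X\otimes X')$.
\end{list}

\begin{Lem}\label{lem-monic}
\hfill

{\rm (a)} Let $y_1,\dots,y_s$ be elements of an $R$-module, let $d\ge 1$, and let
$S$ be the $U$-submodule generated by the $z^jy_l$ with $0\le j<d$. If
$z^dy_l\in S$ for all $l$, then $S=\sum_l Ry_l$.

{\rm (b)} Let $x_1,\dots,x_r$ be the standard basis of $R^r$, and let
$\sigma_i=z^dx_i+\tau_i$, where $\tau_i\in R^r$ has degree less than $d$ in $z$.
Then $R^r/\sum_i R\sigma_i$ is a free $U$-module of rank $rd$.
\end{Lem}

\begin{Pf}
Since $z$ is central, the hypothesis of (a) gives $zS\subset S$. In (b), the
elements $z^jx_i$ $(0\le j<d)$ and $z^j\sigma_i$ $(j\ge 0)$ form a $U$-basis of
$R^r$, because they are obtained from the basis $\{z^jx_i\}$ by a unitriangular
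substitution.
\end{Pf}

\begin{Prop}\label{prop-finite}
Let $X$ be a finitely presented $1$-acyclic $U_K$-module. Then there is an
integer $p_0\ge 1$ such that, for each $p\ge p_0$, we have
$X^{z^p}\cong Y\otimes_{k[z]}K$ for some $U$-finite $R$-module $Y$.
\end{Prop}

\begin{Pf}
Write $X=U_K^r/N$ with $N$ finitely generated. The exact sequence
$$0\to H_1(\g_K,X)\to N/U_+N\to K^r\to H_0(\g_K,X)\to 0$$
shows that $N/U_+N\to K^r$ is an isomorphism. Choose
$\rho_1,\dots,\rho_r\in N$ which map to the standard basis of $K^r$, and extend
them to generators $\rho_1,\dots,\rho_s$ of $N$. After subtracting $K$-linear
combinations of $\rho_1,\dots,\rho_r$, we may assume that $\rho_l\in U_+N$ for
$l>r$. Thus
\begin{equation}\label{eq-rho}
\rho_i=x_i+\sum_{j=1}^r a_{ij}x_j\quad (i\le r),\qquad
\rho_l=\sum_{m=1}^s b_{lm}\rho_m\quad (l>r),
\end{equation}
where $a_{ij},b_{lm}\in (U_+)_K$.

The degree of a rational function is the degree of its numerator minus that of
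its denominator. For $c\in U_K$, let $\deg_z c$ be the largest degree of a
coefficient of $c$ in a homogeneous $k$-basis of $U$. Choose $p_0\ge 1$ greater
than all $\deg_z a_{ij}$ and $\deg_z b_{lm}$. Let $p\ge p_0$ and
$\theta=\theta_{z^{-p}}$. For $c\in (U_+)_K$ we have
$\deg_z\theta(c)\le \deg_z c-p$. Hence all $\theta(a_{ij})$ and $\theta(b_{lm})$
have negative degree.

Applying $\theta$ to each coordinate, we have $X^{z^p}\cong U_K^r/\theta(N)$.
Choose a monic polynomial $\Delta\in k[z]$, of degree $d\ge 1$, such that all the
vectors $\sigma_m=\Delta\,\theta(\rho_m)$ lie in $R^r$ and all the elements
$\Delta\,\theta(b_{lm})$ lie in $R$. Set $Y=R^r/\sum_{m=1}^s R\sigma_m$. Then
$Y\otimes_{k[z]}K\cong X^{z^p}$. By (\ref{eq-rho}),
$$\sigma_i=\Delta x_i+\sum_j\Delta\,\theta(a_{ij})x_j\quad(i\le r),\qquad
\Delta\sigma_l=\sum_m\Delta\,\theta(b_{lm})\sigma_m\quad(l>r),$$
and the coefficients in both sums have degree less than $d$. By Lemma
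\ref{lem-monic}(b), $R^r/\sum_{i\le r}R\sigma_i$ is a free $U$-module of finite
rank. By Lemma \ref{lem-monic}(a), its $R$-submodule generated by the $\sigma_l$
with $l>r$ is finitely generated over $U$. Therefore $Y$ is $U$-finite.
\end{Pf}

We now come to the main result of this section.

\begin{Thm}\label{thm-lift}
Let $X$ and $p_0$ be as in Proposition \ref{prop-finite}, and let $p\ge p_0$.
Then every $R$-homomorphism from a finitely presented $R$-module $Z$ to
$X^{z^p}$ factors through a $U$-finite $R$-module.
\end{Thm}

\begin{Pf}
Identify $X^{z^p}$ with $Y\otimes_{k[z]}K$, where $Y$ is $U$-finite. Let
$\zeta_1,\dots,\zeta_s$ be generators of $Z$, and write their images as
$y_j\otimes \Delta^{-1}$ with $y_j\in Y$ and a common denominator
$\Delta\in k[z]$. The kernel of the $R$-homomorphism
$y\mapsto y\otimes\Delta^{-1}$ is the $k[z]$-torsion of $Y$. So, for each of the
finitely many defining relations $\sum_j c_j\zeta_j=0$ of $Z$, the element
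$\tau=\sum_j c_jy_j$ is killed by a monic polynomial in $z$. By Lemma
\ref{lem-monic}(a), $R\tau$ is finitely generated over $U$. Hence
$Y/\sum_\tau R\tau$ is $U$-finite, and the given homomorphism factors through it
by $\zeta_j\mapsto y_j$.
\end{Pf}

\section{Modules with unsolvable word problem}

Since $k$ need not be computable, we use the following definition. A module $M$
over an associative algebra $A$ has {\it solvable word problem} if, for all
$u_1,\dots,u_s\in A$ and $m_1,\dots,m_r\in M$, there is an algorithm which
decides whether $\sum_j F_j(u_1,\dots,u_s)m_j=0$ for given noncommutative
polynomials $F_j$ with integer coefficients. This is the usual notion when
$k=\mathbb{Q}$ and $A$, $M$ are finitely generated.

A {\it Conway function} is a partial map $\varphi:\mathbb{Z}\to\mathbb{Z}$ of the
form
\begin{equation}\label{eq-conway}
\varphi(Nm+i)=q_im+c_i\qquad (m\in\mathbb{Z},\ i\in I),
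\end{equation}
where $I\subset\{0,\dots,N-1\}$, and $N, q_i\ge 1$ and $c_i\ge 0$ are integers
with $q_i\neq N$. It takes nonnegative integers to nonnegative integers. We
write $n\sim n'$ if $\varphi^j(n)=\varphi^{j'}(n')$ for some $j,j'\ge 0$. This is
the equivalence relation generated by the pairs $(n,\varphi(n))$. We include the
proof of the next lemma in order to check the condition $q_i\ne N$.

\begin{Lem}\label{lem-conway} {\rm (cf. \cite{Co})}
There are a Conway function and an integer $\ell\ge 0$ such that the set
$\{n\ge 0\mid n\sim\ell\}$ is not recursive.
\end{Lem}

\begin{Pf}
By Minsky's theorem \cite{Mi}, there is a deterministic two-counter machine, with
states $0,\dots,s$ and halting state $0$, for which it is undecidable whether a
configuration $(j,a,b)$ leads to $(0,0,0)$. A step depends only on the state and
on which counters are zero, and changes each counter by at most $1$. By
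duplicating states, we may assume that every step changes the state.

Choose distinct primes $\ell_0,\dots,\ell_s\ge 5$, encode $(j,a,b)$ by
$\ell_j2^a3^b$, and let $N=6\ell_0\cdots\ell_s$. Let $I$ be the set of residues
modulo $N$ of the codes with $j\neq 0$. The residue $i$ of a code determines the
state and which counters are zero. So a step multiplies the code by a positive
rational number $\kappa_i\neq 1$ whose denominator divides both $N$ and $i$. We
take $q_i=\kappa_iN$, $c_i=\kappa_i i$ and $\ell=\ell_0$. As $\varphi(\ell)$ is
undefined, a code is equivalent to $\ell$ exactly when its configuration leads to
$(0,0,0)$.
\end{Pf}

We call a $\g$-module $E$ {\it admissible} if
\begin{list}{ }{\setlength{\itemsep}{0cm} \setlength{\leftmargin}{1cm}}
\item (A1) $E=U_+v$ for some $v\in E$,
\item (A2) $E$ contains a vector $\ep\neq 0$ with $\g\ep=0$,
\item (A3) the $U_K$-module $E_K\otimes_K(E_K)^z$ is finitely presented and
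$1$-acyclic.
\end{list}

\begin{Thm}\label{thm-sim}
Suppose that $\g$ has an admissible module, and let $\varphi$ be a Conway
function. Then there exist a $U$-finite $R$-module $Y$, an element $w\in Y$ with
$\g w=0$, and a finitely presented quotient $M$ of the $U$-module $Y$, such that
the images $w_n\in M$ of the elements $z^nw$ satisfy
$$w_n=w_{n'}\quad\text{if and only if}\quad n\sim n' \qquad (n,n'\ge 0).$$
\end{Thm}

\begin{Pf}
Let $E$ be admissible, and let $p_0$ be given by Proposition \ref{prop-finite}
for $X=E_K\otimes_K(E_K)^z$. Splitting each residue class modulo $N$ into classes
modulo $p_0N$ does not change $\varphi$, and multiplies $N$ and the $q_i$ by
$p_0$. So we may assume that $N$ and all $q_i$ lie in an interval $[p_0,p_1]$ with
$p_1>p_0$. Set
$$E_p=(E_K)^{z^p},\qquad P=E_{p_0}\otimes_K\cdots\otimes_K E_{p_1},\qquad
\mathbf{e}=\ep\otimes\cdots\otimes\ep\in P .$$
Since $\ep$ is invariant, putting $\ep$ in the remaining places gives
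$U_K$-homomorphisms $\iota_p:E_p\to P$ and $E_p\otimes_K E_{p+1}\to P$.

By (A1), we can write $v=\sum_{n=1}^d a_nv$ and $\ep=\sum_{n=1}^d b_nv$ with
$a_n,b_n\in U_n$. Define two polynomials with coefficients in $U$ by
$$\mu(y)=y^d-\sum_{n=1}^d a_ny^{d-n},\qquad \nu(y)=\sum_{n=1}^d b_ny^{d-n}.$$
In $E_p$, the vector $\bar v_p=z^{-pd}v$ satisfies $\mu(z^p)\bar v_p=0$ and
$\nu(z^p)\bar v_p=\ep$.

\Step{1} There is a $U$-finite $R$-module $Y$ with elements $w$ and $v_p$
$(p_0\le p\le p_1)$ such that
\begin{equation}\label{eq-Y}
\mu(z^p)v_p=0,\qquad \nu(z^p)v_p=w,\qquad \g w=0,
\end{equation}
and there is an $R$-homomorphism $Y\to P$ with $v_p\mapsto\iota_p(\bar v_p)$ and
$w\mapsto\mathbf{e}$.

\vskip 2mm
For $p_0\le p<p_1$, let $Z_p$ be the $R$-module with generators $v_p,v_{p+1},w$
and the relations (\ref{eq-Y}) for $p$ and $p+1$. It is finitely presented, because
$\g$ is finitely generated. It maps to $E_p\otimes_KE_{p+1}=X^{z^p}$ by
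$$v_p\mapsto \bar v_p\otimes\ep,\qquad v_{p+1}\mapsto\ep\otimes\bar v_{p+1},\qquad
w\mapsto\ep\otimes\ep .$$
By Theorem \ref{thm-lift}, this map factors through a $U$-finite $R$-module $Y_p$.

For $p_0<p<p_1$, let $\eta_p\in Y_{p-1}\oplus Y_p$ be the difference of the two
images of $v_p$. It is killed by the monic polynomial $\mu(z^p)$, so $R\eta_p$ is
finitely generated over $U$ by Lemma \ref{lem-monic}(a). Therefore
$$Y=\Bigl(\bigoplus_p Y_p\Bigr)\Big/\sum_p R\eta_p$$
is $U$-finite. The images of $w$ from $Y_{p-1}$ and $Y_p$ agree in $Y$, as both are
equal to $\nu(z^p)v_p$. The sum of the maps $Y_p\to E_p\otimes_KE_{p+1}\to P$ kills
every $\eta_p$, and gives the required homomorphism.

\Step{2} We define $M$ and show that $n\sim n'$ implies $w_n=w_{n'}$.

\vskip 2mm
For $i\in I$ and $m\ge 0$, set
$$r_{i,m}=z^{Nm+i}v_N-z^{q_im+c_i}v_{q_i}\in Y,$$
and let $M=Y/\sum_{i,m}Ur_{i,m}$. The first relation in (\ref{eq-Y}), for $p=N$ and
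for $p=q_i$, gives
$$r_{i,m+d}=\sum_{n=1}^d a_n\,r_{i,m+d-n}\qquad(m\ge 0).$$
So the $r_{i,m}$ with $m<d$ generate all the others, and $M$ is finitely presented.
The second relation in (\ref{eq-Y}) gives
$$\sum_{n=1}^d b_n\,r_{i,m+d-n}=z^{Nm+i}w-z^{q_im+c_i}w\qquad(m\ge 0).$$
Hence $w_n=w_{\varphi(n)}$ whenever $n\ge 0$ and $\varphi(n)$ is defined.

\Step{3} If $w_n=w_{n'}$, then $n\sim n'$.

\vskip 2mm
Let $\Lambda=E\otimes k[y,y^{-1}]$, where $u\in U_n$ acts as $u\otimes y^n$. For
$i\in I$, the formula
$$\psi_i(x\otimes y^m)=z^{Nm+i}\iota_N(x)-z^{q_im+c_i}\iota_{q_i}(x)
\qquad (x\in E,\ m\in\mathbb{Z})$$
defines a $U$-homomorphism $\psi_i:\Lambda\to P$. Let $T=\sum_i\psi_i(\Lambda)$. The
image of $r_{i,m}$ in $P$ is $\psi_i(v\otimes y^{m-d})$. So we obtain a
$U$-homomorphism $M\to P/T$ with $w_n\mapsto z^n\mathbf{e}+T$. It suffices to prove
that
\begin{equation}\label{eq-sound}
(z^n-z^{n'})\mathbf{e}\in T\quad\text{implies}\quad n\sim n'.
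\end{equation}

Suppose that $(z^n-z^{n'})\mathbf{e}=\sum_{i,m}\psi_i(x_{i,m}\otimes y^m)$ with
$x_{i,m}\in E$. Let $x\mapsto\bar x$ be the quotient map $E\to E/k\ep$. Define a
$K$-linear map $\pi:P\to(E/k\ep)_K$ by applying this map to the factor $E_N$, and a
linear form with value $1$ on $\ep$ to each of the other factors. Then
$\pi(\mathbf{e})=0$, $\pi\iota_N(x)=\bar x$, and $\pi\iota_p=0$ for $p\neq N$. Since
$q_i\neq N$, we get
$$\sum_{i,m}z^{Nm+i}\,\bar x_{i,m}=0 .$$
The exponents $Nm+i$ are distinct, so every $x_{i,m}$ lies in $k\ep$. It follows
that $z^n-z^{n'}$ is a $k$-linear combination of the Laurent polynomials
$z^j-z^{\varphi(j)}$. Each of these is killed by the linear form which takes the
value $1$ on $z^j$ for $j\sim n$, and $0$ on the other powers of $z$. Hence
$n'\sim n$.
\end{Pf}

\begin{Cor}\label{cor-word}
Suppose that $\g$ has an admissible module.

{\rm (a)} There is a finitely presented $U$-module $M$ with unsolvable word problem.

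{\rm (b)} Let $k=\mathbb{Q}$. Given a finite presentation of a $U$-module $M'$, no
algorithm computes $\dim H_1(\g,M')$, and no algorithm decides whether $M'\cong M$.
\end{Cor}

\begin{Pf}
(a) Apply Theorem \ref{thm-sim} to the function of Lemma \ref{lem-conway}. On a
finite set of generators of the $U$-module $Y$, the endomorphism $z$ is given by a
fixed matrix over $U$. Taking its powers, we can effectively write down an
expression for $w_n-w_\ell$. This element is zero if and only if $n\sim\ell$.

(b) For $f\in k[z]$, let $w_f\in M$ be the image of $fw$. Let $B$ be the space of
all $f$ such that the homomorphism $k\to M$, $1\mapsto w_f$, from the trivial module
induces zero on $H_0$ and $H_1$. Since $Y$ is $U$-finite, $H_0(\g,Y)$ and
$H_1(\g,Y)$ are finite dimensional, so they are killed by a nonzero polynomial in
$z$. Hence $B$ contains a nonzero ideal of $k[z]$, and membership in $B$ is
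decidable.

Given $n$, let $f=z^n-z^\ell$ and $M'=M/kw_f$. If $f\notin B$, then $w_f\neq 0$.
Suppose that $f\in B$. If $w_f=0$, then $M'=M$. If $w_f\neq 0$, the long exact
sequence of $0\to k\to M\to M'\to 0$ gives
$$\dim H_1(\g,M')=\dim H_1(\g,M)+1 .$$
Thus either algorithm would decide whether $n\sim\ell$.
\end{Pf}

\section{Admissible modules}

In this section, $F$ denotes $k$ or $K$. When a point $a\in F$ is fixed, we write
$s=t-a$.

\subsection{The Witt algebras $W_{\ge d}$ $(d\ge 1)$}

We identify the vector field $f\frac{d}{dt}$ with the polynomial $f$, so that
$[f,h]=fh'-hf'$. For a nonzero $q\in F[t]$, let $W(q)$ be the subalgebra $qF[t]$.
Then
\begin{equation}\label{eq-qq}
[q,t^jq]=jt^{j-1}q^2\qquad(j\ge 1).
\end{equation}
If $\deg q\ge 2$, it follows by induction on the degree that $W(q)$ is generated by
its elements of degree less than $2\deg q$. In particular, it is finitely generated.
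The algebra
$$W_{\ge d}=t^{d+1}k[t]=\bigoplus_{n\ge d}ke_n,\qquad e_n=t^{n+1},\qquad
[e_m,e_n]=(n-m)e_{m+n},$$
is graded by $\deg e_n=n$. For $d=1$ it is the {\it positive Witt algebra}.

Let $F[t]$ act on $C(a)=F\oplus F[[s]]$ by
\begin{equation}\label{eq-C}
f\cdot(c,\omega)=\bigl(0,\ (f\omega)'+cf''\bigr).
\end{equation}
This is the familiar action of vector fields on affine connections. It is a Lie
algebra action because $f(h\omega)'-h(f\omega)'=[f,h]\omega$ and
$fh''-hf''=[f,h]'$. Let $E(a)$ be the module of linear forms on $C(a)$ which vanish
on $s^nF[[s]]$ for some $n$. Its full dual is $C(a)$.

Define $\ep,\delta\in E(a)$ by $\ep(c,\omega)=c$ and $\delta(c,\omega)=\omega(a)$.
Then $\ep$ is invariant, and
\begin{equation}\label{eq-delta}
f\delta=-f'(a)\delta-f''(a)\ep\qquad\text{if } f(a)=0 .
\end{equation}
Let $V(a)=E(a)/F\ep$, and suppose that $q(a)\neq 0$. Acting $n$ times by $q$ on
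$\delta$ gives a form which involves the derivatives of $\omega$ at $a$ up to order
exactly $n$. These forms give a basis of $V(a)$. Since $W(q)=Fq\oplus W(sq)$, the
Poincar\'e-Birkhoff-Witt Theorem shows that
\begin{equation}\label{eq-ind}
V(a)\cong\mathrm{Ind}_{W(sq)}^{W(q)}\,\chi_a ,
\end{equation}
where $\chi_a$ is the one-dimensional module on which $f$ acts as $-f'(a)$.

\begin{Lem}\label{lem-witt}
If $q(a)\neq 0$, then $E(a)$ is $1$-acyclic over $W(q)$.
\end{Lem}

\begin{Pf}
We show that $H^0$ and $H^1$ of $W(q)$ with coefficients in $C(a)$ vanish. Suppose
that $(c,\omega)$ is invariant. Taking $f=s^2q$ in (\ref{eq-C}) and evaluating at $a$
gives $c=0$. Then $q\omega$ and $sq\omega$ are both constant, so $\omega=0$.

Now let $f\mapsto(\alpha(f),\beta(f))$ be a $1$-cocycle. Then $\alpha([f,h])=0$ and
\begin{equation}\label{eq-beta}
\beta([f,h])=(f\beta(h))'-(h\beta(f))'+\alpha(h)f''-\alpha(f)h''.
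\end{equation}
Let $\gamma(f)$ be the value of $\beta(f)$ at $a$. For $f,h\in W(sq)$ we obtain
\begin{equation}\label{eq-gamma}
\gamma([f,h])=f'(a)\gamma(h)-h'(a)\gamma(f)+\alpha(h)f''(a)-\alpha(f)h''(a).
\end{equation}
Applying this to both sides of the identity $[f,s^3f]=3[sf,s^2f]$ yields
\begin{equation}\label{eq-key}
f'(a)\gamma(s^3f)+f''(a)\alpha(s^3f)=6f'(a)\alpha(s^2f)\qquad(f\in W(sq)).
\end{equation}

\Step{1} We have $\alpha=0$.

\vskip 2mm
If $f\in W(q)$ vanishes to order exactly $2$ at $a$, then (\ref{eq-key}) gives
$\alpha(s^3f)=0$. Such $f$ span $W(s^2q)$, so $\alpha$ vanishes on $W(s^5q)$. By
(\ref{eq-qq}), it also vanishes on $W(q^2)$. Since $s^5$ and $q$ are coprime, these
two spaces span $W(q)$.

\Step{2} After subtracting a coboundary, $\gamma$ vanishes on $W(sq)$.

\vskip 2mm
Taking $f$ with a simple zero at $a$ in (\ref{eq-key}), we see that $\gamma$ vanishes
on $W(s^4q)$. Let $f\in W(sq)$ with $f'(a)=1$, and let $h\in W(s^3q)$. Then
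$[f,h]-2h\in W(s^4q)$, so (\ref{eq-gamma}) gives $2\gamma(h)=\gamma(h)$. Thus $\gamma$
vanishes on $W(s^3q)$, and there are $b,c\in F$ with $\gamma(f)=bf'(a)+cf''(a)$ on
$W(sq)$. We subtract the coboundary of $(c,b)$.

\Step{3} After subtracting a further coboundary, $\beta=0$.

\vskip 2mm
Choose $\omega\in sF[[s]]$ with $(q\omega)'=\beta(q)$, and subtract the coboundary of
$(0,\omega)$. This does not change $\gamma$ on $W(sq)$, and it makes $\beta(q)=0$.
Hence $\beta(h)$ vanishes at $a$ for every $h\in W(q)$. By (\ref{eq-beta}),
$\beta([q,h])=(q\beta(h))'$. So if $\beta(h)\neq 0$, then $\beta([q,h])$ is nonzero
and has a smaller order of vanishing at $a$. Taking $h$ for which this order is
minimal, we get a contradiction.
\end{Pf}

\begin{Thm}\label{thm-witt}
For every $d\ge 1$, the $W_{\ge d}$-module $E=E(1)$ is admissible.
\end{Thm}

\begin{Pf}
Let $\g=W_{\ge d}$. Condition (A2) is clear. By (\ref{eq-delta}) and (\ref{eq-ind}),
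$E=U\delta$. By Lemma \ref{lem-witt}, $E=U_+E=U_+\delta$, which is (A1).

We now work over $F=K$. The automorphism $\theta_z$ sends $f(t)$ to $z^{-1}f(zt)$,
and $(c,\omega(t))\mapsto(c,z\omega(zt))$ is an isomorphism $C(z)\to C(1)^z$ which
preserves the order of vanishing. So the module in (A3) is $X=E(1)\otimes E(z)$.

This module has a filtration with factors $K$, $V(1)$, $V(z)$ and
$V(1)\otimes V(z)$. By (\ref{eq-ind}) and (iv), each of them is induced from a
one-dimensional module over one of the subalgebras
$W(t^{d+1}(t-1)^i(t-z)^j)$ with $i,j\in\{0,1\}$. These subalgebras are finitely
generated, so $X$ is finitely presented by (i).

Finally, consider the exact sequence
$$0\to E(1)\to X\to E(1)\otimes V(z)\to 0 .$$
The submodule is $1$-acyclic by Lemma \ref{lem-witt}. The quotient is induced from
the $W(q)$-module $E(1)\otimes\chi_z$, where $q=t^{d+1}(t-z)$. The ideal $W(q^2)$ of
$W(q)$ acts trivially on $\chi_z$, and $E(1)$ is $1$-acyclic over it by Lemma
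\ref{lem-witt}. By (iii) and (iv), the quotient is $1$-acyclic, and hence so is $X$.
\end{Pf}

\subsection{The current algebra $sl_2\otimes tk[t]$}

Let $\s=sl_2(F)$. We write $xf$ for $x\otimes f\in\s\otimes F[t]$, and
$\s(q)=\s\otimes qF[t]$. The algebra $\g=sl_2\otimes tk[t]$ is graded by the degree
in $t$, and is generated by $\g_1$. In this subsection, we set $C(a)=F\oplus\s$, with
the action
$$xf\cdot(c,y)=\bigl(0,\ f(a)[x,y]+cf'(a)x\bigr)$$
of $\s\otimes F[t]$. Let $E(a)=C(a)^*$. The form $\ep(c,y)=c$ is again invariant.

\begin{Lem}\label{lem-loop}
If $q(a)\neq 0$, then $E(a)$ is $1$-acyclic over $\s(q)$.
\end{Lem}

\begin{Pf}
If $(c,y)$ is invariant, then taking $f=sq$ gives $c=0$, and taking $f=q$ gives
$y=0$. Let $(\alpha,\beta)$ be a $1$-cocycle of $\s(q)$ with values in $C(a)$. Then
$\alpha$ vanishes on $[\s(q),\s(q)]=\s(q^2)$, and
\begin{equation*}
\begin{aligned}
\beta([x,y]fh)={}&f(a)[x,\beta(yh)]-h(a)[y,\beta(xf)]\\
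&+\alpha(yh)f'(a)x-\alpha(xf)h'(a)y .
\end{aligned}
\end{equation*}
Taking $x=y$, $f=sq$ and $h\in s^2qF[t]$, we see that $\alpha$ vanishes on
$\s(s^2q)$. Hence $\alpha=0$. Taking $f,h\in sqF[t]$ shows that $\beta$ vanishes on
$\s(s^2q^2)$. Then $f=q$ and $h\in s^2qF[t]$ give $[x,\beta(yh)]=0$ for all $x$, so
$\beta$ vanishes on $\s(s^2q)$.

Thus $\beta$ is a cocycle of $\s(q)/\s(s^2q)\cong\s\otimes F[t]/(s^2)$. By Whitehead's
Lemma, we may subtract a coboundary so that it vanishes on $\s\otimes 1$. Then
$y\mapsto\beta(ys)$ commutes with $\s$, so it is multiplication by a scalar $c$.
Hence the cocycle is the coboundary of $(c,0)$.
\end{Pf}

\begin{Thm}\label{thm-loop}
The module $E=E(1)$ over $sl_2\otimes tk[t]$ is admissible.
\end{Thm}

\begin{Pf}
Condition (A2) is clear. Let $v\in E$ be outside $k\ep$. The module $E/k\ep$ is
simple, and $xf$ with $f=t(t-1)$ sends $v$ to $-v(0,x)\ep$. So $E=Uv$, and (A1)
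follows from Lemma \ref{lem-loop}. Over $K$, rescaling $c$ gives
$C(1)^z\cong C(z)$. So the module in (A3) is $E(1)\otimes E(z)$, which is finite
dimensional and hence finitely presented. Over the ideal $\s(t(t-z)^2)$, it is a
direct sum of copies of $E(1)$. It is therefore $1$-acyclic by Lemma \ref{lem-loop}
and (iii).
\end{Pf}

If we add the constant currents, we can replace modules by left ideals.

\begin{Prop}\label{prop-cyclic}
Let $\mathfrak{a}=sl_2\otimes k[t]$. There is a finitely generated left ideal $J$ of
$U(\mathfrak{a})$ such that $U(\mathfrak{a})/J$ has unsolvable word problem.
\end{Prop}

\begin{Pf}
Let $\s=sl_2(k)$, so that $\mathfrak{a}=\s\oplus\g$. Take the homomorphism
$M\to P/T$, $m\mapsto\bar m$, from the proof of Theorem \ref{thm-sim}, for $E=E(1)$
and the function of Lemma \ref{lem-conway}. The algebra $\mathfrak{a}$ acts on $E$ and
kills $\ep$, and the twists extend to $\mathfrak{a}$ with $\s$ in degree $0$. So the
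$\psi_i$ are $\mathfrak{a}$-homomorphisms, and $P/T$ is an $\mathfrak{a}$-module on
which $\s$ acts locally finitely.

Let $m_1,\dots,m_r$ generate $M$. Their images lie in a finite dimensional
$\s$-submodule $D$ of $P/T$. Let $S$ be a simple $\s$-module of finite dimension
greater than $2\dim D$, with $\g$ acting trivially, and fix $0\neq y\in S$. By the
Clebsch-Gordan formula, $D\otimes S$ is a sum of at most $\dim D$ simple modules,
each of dimension greater than $\dim D$. By the density theorem,
$D\otimes S=U(\s)\xi$ for some $\xi$. Write $\bar m_j\otimes y=u_j\xi$ with
$u_j\in U(\s)$.

Let $J$ be generated by the elements $\sum_jc_ju_j$, where $\sum_jc_jm_j=0$ runs over
a finite set of defining relations of $M$. Then $m_j\mapsto u_j$ and $1\mapsto\xi$
define $U(\g)$-homomorphisms
$$M\to U(\mathfrak{a})/J\to (P/T)\otimes S,$$
whose composite is $m\mapsto\bar m\otimes y$. By (\ref{eq-sound}), the images of $w_n$
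and $w_\ell$ in $U(\mathfrak{a})/J$ are equal if and only if $n\sim\ell$.
\end{Pf}

\section{Lie superalgebras and Kac-Moody superalgebras}

Combining the results of Sections 3 and 4, we obtain our main theorem.

\begin{Thm}\label{thm-main}
Let $L$ be a Lie superalgebra over a field $k$ of characteristic $0$. Suppose that
$L_{\bar 0}$ has a subalgebra $\g$ isomorphic to $W_{\ge d}$ for some $d\ge 1$, or to
$sl_2\otimes tk[t]$.

{\rm (a)} There is a finitely presented $U(L)$-module with unsolvable word problem.

{\rm (b)} If $L_{\bar 0}$ contains $sl_2\otimes k[t]$, then $U(L)$ has a finitely
generated left ideal with unsolvable membership problem.

{\rm (c)} For $k=\mathbb{Q}$, the isomorphism problem for finitely presented
$U(L)$-modules is unsolvable, and $\dim H_1(L,M')$ cannot be computed from a finite
presentation of $M'$.
\end{Thm}

\begin{Pf}
By Theorems \ref{thm-witt} and \ref{thm-loop}, Corollary \ref{cor-word} applies to
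$\g$. Let $M$ be the module which it provides. By the Poincar\'e-Birkhoff-Witt
Theorem, $U(L)$ is a free right $U(\g)$-module with a basis containing $1$. So the
finitely presented module $U(L)\otimes_{U(\g)}M$ contains $M$, which proves (a). In
the same way, (b) follows from Proposition \ref{prop-cyclic}. Induction does not
change $H_1$, so the proof of Corollary \ref{cor-word}(b) applies to the modules
induced from $M$ and $M'$. This proves (c).
\end{Pf}

\begin{Cor}
The positive Witt algebra, the Witt algebra $k[t,t^{-1}]\frac{d}{dt}$, the Virasoro
algebra, and the Neveu-Schwarz and Ramond superalgebras have finitely presented
modules with unsolvable word problem. In the last three cases, the central charge of
the module can be prescribed.
\end{Cor}

\begin{Pf}
All of them contain $W_{\ge 1}$. To prescribe the action of the central element $c$,
we extend $M$ to $W_{\ge 1}\oplus kc$ by letting $c$ act as the given scalar, and then
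induce.
\end{Pf}

Let $\mathcal{G}=\mathcal{G}(A,\tau)$ be the Kac-Moody superalgebra with generalized
Cartan matrix $A$ and set of odd indices $\tau$, as defined in
\cite[Section 3]{BKLM}. For $\tau=\emptyset$, it is a derived Kac-Moody algebra.

\begin{Cor}\label{cor-KM}
Suppose that $A$ has a principal submatrix $A'$ of affine type whose indices are all
even. Then $U(\mathcal{G})$ has a finitely generated left ideal with unsolvable
membership problem. In particular, this holds for all affine Kac-Moody algebras and
for $E_{10}$.
\end{Cor}

\begin{Pf}
The generators indexed by $A'$ satisfy the Serre presentation of the derived affine
algebra $\g'(A')$ \cite[Theorem 9.11]{Ka}, and they are nonzero by
\cite[Theorem 3.5]{BKLM}. The kernel of $\g'(A')\to\mathcal{G}$ is a proper ideal
graded by the root lattice, so it is central \cite[Proposition 1.7]{Ka}. In its loop
realization, $\g'(A')$ contains $sl_2\otimes k[t^m]$ for some $m\ge 1$. This
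subalgebra has trivial center, so it embeds in $\mathcal{G}$, and Theorem
\ref{thm-main}(b) applies.
\end{Pf}

\begin{Cor}\label{cor-simple}
Let $k$ be algebraically closed, and let $L$ be a simple $\mathbb{Z}$-graded Lie
algebra of finite growth. Then all finitely presented $U(L)$-modules have solvable
word problem if and only if $L$ is finite dimensional.
\end{Cor}

\begin{Pf}
If $L$ is finite dimensional, then $L$, the module, and any finite set of elements
are defined over a finitely generated subfield of $k$. Such a field is computable,
and the word problem is solved by Gr\"obner bases \cite{AL, KW, BGV}.

If $L$ is infinite dimensional, then by Mathieu's theorem \cite{Ma} it is a twisted
or untwisted loop algebra, the Witt algebra, or an algebra of polynomial vector
fields of Cartan type $W$, $S$, $H$ or $K$. A loop algebra contains
$sl_2\otimes k[t^m]$ for some $m\ge 1$. The Witt algebra and the algebras of type $W$
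contain $W_{\ge 1}$. In types $S$, $H$ and $K$, a copy of $W_{\ge 1}$ is spanned by the
vector fields with Hamiltonians $x^{n+1}y$ $(n\ge 1)$, where $x,y$ is a pair of
conjugate variables. So Theorem \ref{thm-main}(a) applies.
\end{Pf}

\begin{Rmk}
Let $k=\mathbb{Q}$ and let $L$ be finitely presented. Then the module in Theorem
\ref{thm-main}(a) has no recursively enumerable linear basis. Indeed, given such a
basis, we could expand any element in it by listing the consequences of the defining
relations. In particular, whatever generators and monomial ordering are chosen, the
reduced words of a Gr\"obner-Shirshov basis for this module do not form a recursive
set.
\end{Rmk}

\begin{Rmk}
We leave two questions open. We do not know whether the module can be chosen to be
cyclic for the Witt algebra. We also do not know whether Theorem \ref{thm-main}(a)
holds for all infinite dimensional Kac-Moody algebras, for example the hyperbolic
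ones of rank $2$.
\end{Rmk}

\begin{thebibliography}{99}

\bibitem{AL} J. Apel and W. Lassner, {\it An extension of Buchberger's algorithm and
calculations in enveloping fields of Lie algebras}, J. Symbolic Comput. {\bf 6}
(1988), 361--370.

\bibitem{Ba} G. Baumslag, {\it A finitely presented metabelian group with a free
abelian derived group of infinite rank}, Proc. Amer. Math. Soc. {\bf 35} (1972),
61--62.

\bibitem{BS} R. Bieri and R. Strebel, {\it Valuations and finitely presented
metabelian groups}, Proc. London Math. Soc. (3) {\bf 41} (1980), 439--464.

\bibitem{Bo} L. A. Bokut, {\it Unsolvability of the word problem, and subalgebras of
finitely presented Lie algebras}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 36} (1972),
1173--1219.

\bibitem{BKLM} L. A. Bokut, S.-J. Kang, K.-H. Lee and P. Malcolmson,
{\it Gr\"obner-Shirshov bases for Lie superalgebras and their universal enveloping
algebras}, J. Algebra {\bf 217} (1999), 461--495.

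\bibitem{BGV} J. Bueso, J. G\'omez-Torrecillas and A. Verschoren, {\it Algorithmic
Methods in Non-Commutative Algebra}, Kluwer, Dordrecht, 2003.

\bibitem{CCZ} Y. Chen, Y. Chen and C. Zhong, {\it Composition-Diamond lemma for
modules}, Czechoslovak Math. J. {\bf 60} (2010), 59--76.

\bibitem{Co} J. H. Conway, {\it Unpredictable iterations}, Proceedings of the Number
Theory Conference, Univ. Colorado, Boulder, 1972, 49--52.

\bibitem{Fu} D. B. Fuks, {\it Cohomology of Infinite-Dimensional Lie Algebras},
Consultants Bureau, New York, 1986.

\bibitem{Ka} V. G. Kac, {\it Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge
Univ. Press, Cambridge, 1990.

\bibitem{KW} A. Kandri-Rody and V. Weispfenning, {\it Non-commutative Gr\"obner bases
in algebras of solvable type}, J. Symbolic Comput. {\bf 9} (1990), 1--26.

\bibitem{KL} S.-J. Kang and K.-H. Lee, {\it Gr\"obner-Shirshov bases for
representation theory}, J. Korean Math. Soc. {\bf 37} (2000), 55--72.

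\bibitem{Ma} O. Mathieu, {\it Classification of simple graded Lie algebras of finite
growth}, Invent. Math. {\bf 108} (1992), 455--519.

\bibitem{Mi} M. L. Minsky, {\it Recursive unsolvability of Post's problem of ``tag''
and other topics in theory of Turing machines}, Ann. of Math. (2) {\bf 74} (1961),
437--455.

\bibitem{Ra} A. Ranicki, {\it Finite domination and Novikov rings}, Topology {\bf 34}
(1995), 619--632.

\bibitem{Sh} A. I. Shirshov, {\it Some algorithmic problems for Lie algebras},
Sibirsk. Mat. Zh. {\bf 3} (1962), 292--296.

\bibitem{ST} S. J. Sierra and J. Timmins, {\it On coherence of enveloping algebras of
infinite-dimensional Lie algebras}, arXiv:2611.27824.

\bibitem{SW1} S. J. Sierra and C. Walton, {\it The universal enveloping algebra of the
Witt algebra is not noetherian}, Adv. Math. {\bf 262} (2014), 239--260.

\bibitem{SW2} S. J. Sierra and C. Walton, {\it Maps from the enveloping algebra of the
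positive Witt algebra to regular algebras}, Pacific J. Math. {\bf 284} (2016),
475--509.

\bibitem{Um} U. Umirbaev, {\it Algorithmic problems for differential polynomial
algebras}, J. Algebra {\bf 455} (2016), 77--92.

\end{thebibliography}

\end{document}
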